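\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2ex}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\cS{{\mathcal S}}

\title{How likely are two random integral quadratic forms to have a common zero?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $n$ and every prime $p$, the probability that two random quadratic forms in $n$ variables over $\Z_p$ have a nontrivial common zero. For each $n$ it is given by a single rational function of $p$, valid also at $p=2$. The proof rests on an analogue of Springer's theorem for pairs of forms.

We deduce an exact expression for the proportion of intersections of two quadrics in $\P^{n-1}$ over $\Q$ that have points everywhere locally. For forms drawn from the Gaussian Orthogonal Ensemble, this proportion is about $83.4\%$ for genus one curves of degree four and about $99.4\%$ for quartic del Pezzo surfaces. Where the Hasse principle is known, the same expression gives the probability of a common integral zero.
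\end{abstract}

\section{Introduction}

Let $Q=(Q_1,Q_2)$ be a pair of quadratic forms in $n$ variables, each having $N=n(n+1)/2$ coefficients. We call $Q$ {\it isotropic} over a field if $Q_1$ and $Q_2$ have a nontrivial common zero there, and {\it anisotropic} otherwise. An integral pair is {\it locally soluble} if it is isotropic over $\R$ and over every $\Q_p$. How likely is a random integral pair to be locally soluble?

We answer this question for all $n$. For instance, when $n=4$ the pair cuts out a genus one curve in $\P^3$. If the two forms are drawn independently from the Gaussian Orthogonal Ensemble (GOE), then this curve has points everywhere locally with probability
\begin{equation}\label{headline}
\frac{12-3\sqrt2}{8}\,\prod_p\left(1-\frac{(p-1)(p^2-1)(p^3-1)(p^4-1)\,g_4(p)}{8(p^7-1)(p^8-1)(p^9-1)(p^{16}-1)}\right)\approx 83.4\%,
\end{equation}
where $g_4$ is the polynomial of degree $28$ in Theorem~\ref{local} below.

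For a single quadratic form the question was answered by Bhargava, Cremona, Fisher, Jones and Keating \cite{BCFJK}. Exact densities are also known for plane cubics \cite{BCF3}, for cubic hypersurfaces \cite{BK}, and for genus one curves given by binary quartics \cite{BCF2} or by forms of bidegree $(2,2)$ \cite{FHP}. Each of these families is defined by one equation. For two quadrics, Mitankin and Salgado \cite{MS} treat a special family of del Pezzo surfaces, and Dem'yanov \cite{Dem} (see also \cite{BLM}) proved that every $p$-adic pair in $n\ge9$ variables is isotropic. To our knowledge, the $p$-adic densities for the full family were not known for any $n$ with $3\le n\le8$.

To make the question precise we follow \cite{BCFJK}. Fix a piecewise smooth, rapidly decaying probability density $D$ on the space $\R^{2N}$ of real pairs, and put
\[
\rho_n^D=\lim_{X\to\infty}\frac{\sum_{Q\text{ integral, locally soluble}}D(Q/X)}{\sum_{Q\text{ integral}}D(Q/X)}.
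\]
Let $\rho_n^D(\infty)$ be the probability that a real pair with density $D$ is isotropic. Let $\rho_n(p)$ be the Haar measure of the set of isotropic pairs in $\Z_p^{2N}$. A standard sieve, as in \cite{PS,BBL}, reduces the problem to these local quantities.

\begin{theorem}\label{product}
For every $n$ and $D$ we have $\rho_n^D=\rho_n^D(\infty)\prod_p\rho_n(p)$.
\end{theorem}

Our main result is the determination of the factors $\rho_n(p)$.

\begin{theorem}\label{local}
For each $n$ there is a rational function with rational coefficients whose value at every prime $p$ is $\rho_n(p)$. It is given by the finite formula of Proposition~$\ref{formula}$. We have $\rho_n(p)=0$ for $n\le2$ and $\rho_n(p)=1$ for $n\ge9$, while
\begin{align*}
\rho_3(p)&=1-\frac{(p-1)(p^2-1)(p^3-1)\,g_3(p)}{8(p^5-1)(p^6-1)(p^9-1)},\\[.05in]
\rho_4(p)&=1-\frac{(p-1)(p^2-1)(p^3-1)(p^4-1)\,g_4(p)}{8(p^7-1)(p^8-1)(p^9-1)(p^{16}-1)},
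\end{align*}
where
\begin{align*}
g_3(p)={}&3p^{14}+4p^{13}+7p^{12}+12p^{11}+13p^{10}+16p^9+20p^8+15p^7\\
&+20p^6+16p^5+13p^4+12p^3+7p^2+4p+3,\\
g_4(p)={}&4p^{28}+7p^{26}-p^{25}+15p^{24}-2p^{23}+23p^{22}-p^{21}+27p^{20}+5p^{19}\\
&+21p^{18}+9p^{17}+24p^{16}+14p^{15}+24p^{14}+3p^{13}+30p^{12}+8p^{11}\\
&+18p^{10}+2p^9+23p^8-2p^7+15p^6-p^5+7p^4+3p^3+p^2-3p+3.
\end{align*}
\end{theorem}

For $5\le n\le8$ we leave the functions in the form given by Proposition~\ref{formula}. Table~\ref{asymp} shows their leading terms.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\[
\begin{array}{|c||c|c|c|c|c|c|}\hline
n&3&4&5&6&7&8\\ \hline
1-\rho_n(p)\sim&\frac38&\frac12p^{-2}&\frac3{16}p^{-5}&\frac18p^{-11}&\frac1{16}p^{-22}&\frac1{16}p^{-37}\\ \hline
\end{array}
\]
\caption{The density of anisotropic pairs over $\Z_p$ as $p\to\infty$.}\label{asymp}
\end{table}

For one equation, such densities are found by reducing modulo $p$, rescaling the variables that are forced to vanish, and dividing by $p$, until an earlier configuration recurs. With two equations, one may be divided by $p$ arbitrarily many more times than the other, and infinitely many configurations arise. We avoid this by first describing all anisotropic pairs.

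Regard a pair as a map $Q:\Q_p^n\to\Q_p^2$. Call a lattice $M\subset\Q_p^2$ {\it adapted} to $Q$ if both $Q^{-1}(M)$ and $Q^{-1}(pM)$ are lattices in $\Q_p^n$. Since $Q^{-1}(p^2M)=pQ^{-1}(M)$, this depends only on the homothety class of $M$, which is a vertex of the Bruhat--Tits tree of ${\rm PGL}_2(\Q_p)$ (see \cite{Serre}).

\begin{theorem}\label{criterion}
A pair of quadratic forms over $\Q_p$ is anisotropic if and only if it has an adapted lattice. In that case the adapted vertices form a connected subset of the tree.
\end{theorem}

This is the analogue for pairs of the fact behind Springer's theorem \cite{Spr}, that an anisotropic form takes integral values exactly on a lattice. We count anisotropic pairs according to the adapted vertex nearest to $\Z_p^2$. The result is an average of a zeta function attached to just {\it one} quadratic form, and that average does satisfy a finite recursion.

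The real factor is easier. Let $\rho_n(\infty)$ denote its value when the symmetric matrices of $Q_1$ and $Q_2$ are independent, each with the GOE density, proportional to $\exp(-\frac14{\rm tr}\,M^2)$.

\begin{theorem}\label{real}
Let $n\ge3$. Let $A$ be the skew-symmetric matrix with rows and columns indexed by $2,\dots,n$, followed by one further index $\infty$ if $n$ is even, whose entries are
\[
a_{ij}=\int_0^\infty\!\!\int_0^\infty{\rm sign}(y-x)\,x^{i-1}y^{j-1}e^{-(x^2+y^2)/4}\,dx\,dy,\qquad a_{i\infty}=2^{i-1}\Gamma(i/2).
\]
Then
\[
\rho_n(\infty)=1-\frac{2\sqrt\pi\;{\rm Pf}(A)}{2^{n(n+3)/4}\prod_{m=1}^n\Gamma(m/2)}.
\]
\end{theorem}

Here $1-\rho_n(\infty)$ is twice an intrinsic volume of the semidefinite cone, and integral formulae for these volumes were given by Amelunxen and B\"urgisser \cite{AB}. The entries $a_{ij}$ are evaluated in closed form in \cite{BCFJK}.

The Hasse principle for smooth intersections of two quadrics in $\P^{n-1}$ was proved for $n\ge9$ by Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS}, and for $n=8$ by Heath-Brown \cite{HB}. Singular pairs have density zero, so the theorems above give the following.

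\begin{theorem}\label{global}
We have $\rho_n^D=0$ for $n\le3$ and $\rho_n^D=\rho_n^D(\infty)$ for $n\ge9$. For $4\le n\le8$, the probability $\rho_n^D$ is $\rho_n^D(\infty)$ times the Euler product of the rational function in Theorem~$\ref{local}$. For $n\ge8$, it is also the probability that two random integral quadratic forms in $n$ variables have a nontrivial common zero in $\Z^n$.
\end{theorem}

The last assertion extends to $n=7$ by the Hasse principle proved in the recent preprint of Wei \cite{Wei}. It extends to $n=6$ under the hypotheses of Wittenberg \cite{Wit}, namely Schinzel's hypothesis and the finiteness of Tate--Shafarevich groups of elliptic curves. Table~\ref{numbers} gives the values for curves and surfaces.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\[
\begin{array}{|c||c|c|c|}\hline
n&\rho_n(\infty)&\prod_p\rho_n(p)&\rho_n^{\rm GOE}\\ \hline\hline
4&(12-3\sqrt2)/8\approx0.9697&\approx0.8606&\approx83.4\%\\ \hline
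5&(6-\sqrt2)/8+4/(3\pi)\approx0.9976&\approx0.9968&\approx99.4\%\\ \hline
\end{array}
\]
\caption{Local solubility of genus one curves in $\P^3$ and quartic del Pezzo surfaces.}\label{numbers}
\end{table}

Section~\ref{sec:product} contains the proof of Theorem~\ref{product}. In Section~\ref{sec:criterion} we prove Theorem~\ref{criterion} and derive a normal form for anisotropic pairs. In Section~\ref{sec:local} we compute their measure, and Section~\ref{sec:real} treats the real place.

Theorems~\ref{local} and~\ref{criterion} and their proofs apply to every non-archimedean local field. One reads $p$ as a uniformiser where it scales a lattice or a form, and as the size of the residue field where it appears in a count.

\section{The product formula: Proof of Theorem~\ref{product}}\label{sec:product}

We use Sections~\ref{sec:criterion} and~\ref{sec:local}, which are independent of this one. At each place the isotropic pairs form a closed set, and a pair with a nonsingular zero is an interior point. So the boundary of this set has measure zero. It follows that, when $D$ is uniform on a box, isotropy at finitely many prescribed places has the product of the local probabilities as its density. For $n\le3$ we have $\prod_p\rho_n(p)=0$ by Theorem~\ref{local}, so both sides of the formula vanish for such $D$.

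Let $n\ge4$. Let $Y$ be the closed subscheme of $\mathbb A^{2N}$ over $\Z[1/2]$ consisting of the pairs for which some nontrivial combination of $Q_1$ and $Q_2$, over an algebraic closure, has rank at most $2$. Its fibres have codimension at least $N-2n\ge2$. Suppose that a pair over $\F_p$, with $p$ odd, has no nonsingular zero. By Lemma~\ref{blm}, either some member of the pencil has no nonsingular zero, and so has rank at most $2$, or the pair comes from an anisotropic pair in $d$ variables. In the second case $d\le4$ by Chevalley's theorem, and the pencil again has a reducible member over $\overline\F_p$. This is clear for $d\le3$, and for $d=4$ it follows from the description of pointless curves in the proof of Lemma~\ref{alpha}.

By Hensel's lemma, therefore, every pair whose reduction lies outside $Y$ is isotropic over $\Q_p$. Ekedahl's sieve, in the form of \cite[Lemmas 20 and 21]{PS} or \cite[\S3]{BBL}, now gives the formula when $D$ is uniform on a box. A general $D$ is handled, for all $n$, by approximating it in $L^1$ by finite averages of such densities, as in \cite[\S2]{BCFJK}.

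\section{Anisotropic pairs over $\Q_p$: Proof of Theorem~\ref{criterion}}\label{sec:criterion}

\subsection{Preliminaries on quadratic maps}

Let $Q:V\to W$ be a quadratic map over any field, with polar form $B(x,y)=Q(x+y)-Q(x)-Q(y)$. A zero $x$ of $Q$ is {\it nonsingular} if $B(x,\cdot)$ is surjective. The zeros with $B(x,\cdot)=0$ form a subspace, the {\it radical} of $Q$.

\begin{lemma}\label{span}
If a quadratic form $f$ on $V$ has a nonsingular zero, then its nonsingular zeros span $V$. Hence the zeros of $f$ form a subspace if and only if they all lie in the radical.
\end{lemma}

\begin{proof}
Let $x$ be a nonsingular zero. The vectors $w$ with $B(x,w)\ne0$ span $V$, and for each of them $w-f(w)B(x,w)^{-1}x$ is a nonsingular zero.
\end{proof}

The next lemma is essentially due to Birch, Lewis and Murphy \cite{BLM}.

\begin{lemma}\label{blm}
Suppose that $\dim W=2$ and that $Q$ has no nonsingular zero. Then either every zero of $Q$ lies in the radical, or some nontrivial combination of $Q_1$ and $Q_2$ has no nonsingular zero. In both cases $Q^{-1}(W')$ is a subspace of $V$ for some proper subspace $W'\subset W$.
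\end{lemma}

\begin{proof}
Let $x$ be a zero outside the radical. Choose coordinates on $W$ so that $B_1(x,\cdot)=0$ and $B_2(x,\cdot)\ne0$. If $Q_1$ has a nonsingular zero, then by Lemma~\ref{span} it has one, say $y$, with $B_2(x,y)\ne0$. Then $w=y-Q_2(y)B_2(x,y)^{-1}x$ is a zero of $Q$. It is nonsingular, because $B(w,x)=(0,B_2(x,y))$ and $B_1(w,\cdot)=B_1(y,\cdot)\ne0$. This is a contradiction.
\end{proof}

\subsection{Adapted lattices}

We now prove Theorem~\ref{criterion}. If $Q$ is isotropic, then every $Q^{-1}(M)$ contains a line, so no lattice is adapted. If $M$ and $M'$ are adapted, then so is $M\cap p^iM'$ for every $i$. These lattices represent all the vertices between $M$ and $M'$, which proves connectedness.

Suppose that $Q$ is anisotropic, and choose lattices with $Q(L_0)\subset M_0$. We construct lattices $M_i$, with $pM_i\subset M_{i+1}\subsetneq M_i$, such that each $L_i=L_0\cap Q^{-1}(M_i)$ is a lattice. Given $M_i$, the induced map $L_i/pL_i\to M_i/pM_i$ has no nonsingular zero, by Hensel's lemma. We take $M_{i+1}/pM_i$ to be the subspace $W'$ of Lemma~\ref{blm}.

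Suppose first that $pM_i\in\{M_{i+1},M_{i+2}\}$ for infinitely many $i$. Then the $M_i$ shrink to $0$. By compactness $\|Q(x)\|\gg\|x\|^2$, so $Q^{-1}(M_i)=L_i$ for all large $i$. Hence $M_i$ is adapted for some $i$.

Otherwise the $M_i$ eventually trace out a path in the tree without backtracking. After renumbering and changing coordinates, we then have $M_i=p^i\Z_p\oplus\Z_p$. Thus $\bigcap L_i$ is the zero set of $Q_1$ in $L_0$. So the zeros of $Q_1$ form a subspace $R$, which is its radical by Lemma~\ref{span}. Write $\Q_p^n=V'\oplus R$. Then $Q_1$ is anisotropic on $V'$ and $Q_2$ is anisotropic on $R$. By the case of one form \cite{Spr}, the sets
\[
V'_k=\{x\in V':Q_1(x)\in p^k\Z_p\},\qquad R_k=\{y\in R:Q_2(y)\in p^k\Z_p\}
\]
are lattices in $V'$ and $R$. Choose $k$ so large that $Q_2(V'_k)$ and $B_2(V'_k,R_0)$ lie in $p\Z_p$. Let $x\in V'_k$ and $y\in R$. If $y\in R_0$, then $Q_2(x+y)\equiv Q_2(y)\pmod p$. If $y\in p^{-m}R_0\setminus p^{1-m}R_0$ with $m\ge1$, then $Q_2(y)$ has valuation at most $1-2m$ and $B_2(x,y)$ has valuation at least $1-m$, so $Q_2(x+y)\notin\Z_p$. Therefore $M=p^k\Z_p\oplus\Z_p$ satisfies $Q^{-1}(p^jM)=V'_{k+j}\oplus R_j$ for $j=0,1$. This completes the proof of Theorem~\ref{criterion}.

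\subsection{A normal form}

Put $\Lambda=\Z_p^n$. Let $U$ be the set of pairs for which $Q^{-1}(\Z_p^2)=\Lambda$ and $\Lambda_1=Q^{-1}(p\Z_p^2)$ is a lattice. By Theorem~\ref{criterion}, every anisotropic pair is equivalent to one in $U$.

For $Q\in U$ we have $p\Lambda\subset\Lambda_1\subset\Lambda$. Choose coordinates $(x,y)\in\Z_p^{n_0}\times\Z_p^{n_1}$ on $\Lambda$ so that $\Lambda_1=\{x\equiv0\bmod p\}$. The pairs in $U$ with this $\Lambda_1$ are exactly those of the shape
\[
Q=F(x)+C(x,y)+p\,G(y),
\]
with $F,G$ integral quadratic maps and $C$ an integral bilinear map, whose reductions satisfy
\begin{equation}\label{conds}
\bar F(x)+\bar C(x,y)\ne0\ \text{ whenever }x\ne0,\qquad
\bar G(y)+\bar C(x,y)\ne0\ \text{ whenever }y\ne0.
\end{equation}
Indeed, the two expressions are the reductions of $Q(x,y)$ and $p^{-1}Q(px,y)$.

\begin{lemma}\label{normal}
The conditions $(\ref{conds})$ hold in exactly the following two cases.
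\begin{itemize}
\item[\rm I.] $\bar C=0$, and the pairs $\bar F$ and $\bar G$ are anisotropic.
\item[\rm II.] The values of $\bar C$ span a line, and in coordinates on $\F_p^2$ with $\bar C_1=0$ the following holds. The zero sets of $\bar F_1$ and $\bar G_1$ are subspaces $R$ and $R'$; the forms $\bar F_2|_R$ and $\bar G_2|_{R'}$ are anisotropic; and $\bar C(x,y)=0$ whenever $x\in R$ or $y\in R'$.
\end{itemize}
\end{lemma}

\begin{proof}
Each case clearly implies (\ref{conds}). Conversely, (\ref{conds}) shows that no map $\bar C(x,\cdot)$ or $\bar C(\cdot,y)$ is surjective. Suppose that $\bar C(x,y)$ and $\bar C(x',y')$ are independent. Then $\bar C(x,y')$ and $\bar C(x',y)$ are multiples of both, and so vanish. This makes $\bar C(x+x',\cdot)$ surjective, which is impossible.

So outside Case I we may assume that $\bar C_1=0$ and $\bar C_2\ne0$. If $x\ne0$ and $\bar F_1(x)=0$, then (\ref{conds}) forces $\bar C(x,\cdot)=0$ and $\bar F_2(x)\ne0$. In particular the zeros of $\bar F_1$ do not span $\F_p^{n_0}$, so they form a subspace by Lemma~\ref{span}. The same argument applies to $\bar G$.
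\end{proof}

In both cases $\bar F$ and $\bar G$ are anisotropic, so $n_0,n_1\le4$ by Chevalley's theorem. This recovers Dem'yanov's bound $n\le8$.

\section{The density of isotropic pairs over $\Z_p$: Proof of Theorem~\ref{local}}\label{sec:local}

Throughout this section we write
\[
t=1/p,\qquad u=1-t,\qquad z=t^{n+1},\qquad (t)_d=(1-t)(1-t^2)\cdots(1-t^d).
\]
The Haar measure $\mu$ on pairs gives the integral pairs measure $1$.

\subsection{Reduction to a single form}

The sum of $[\Lambda:L]^{-2n-2}$ over all sublattices $L\subset\Lambda$ is $\zeta=\prod_{i=1}^n(1-t^{n+2+i})^{-1}$, by Hermite normal form. For an integral quadratic form $S$ on $\Lambda$, define
\[
Z_k(S)=\frac{p^{(N+1)k}}{\zeta}\sum_{L\subset\Lambda,\ S(L)\subset p^k\Z_p}[\Lambda:L]^{-2n-2},\qquad Z(S)=\sum_{k\ge0}Z_k(S).
\]
Thus $Z_0(S)=1$. Let $U'$ be the set of $Q\in U$ to which $\Z_p\oplus p\Z_p$ is not adapted.

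\begin{lemma}\label{unfold}
We have $\displaystyle 1-\rho_n(p)=\zeta\Bigl(\mu(U)+(1+t)\int_{U'}\bigl(Z(Q_2)-1\bigr)\,d\mu\Bigr)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{criterion}, an anisotropic pair has a unique adapted vertex nearest to $\Z_p^2$. For $k\ge1$ there are $(1+t)p^k$ vertices at distance $k$ from $\Z_p^2$, and ${\rm GL}_2(\Z_p)$ permutes them transitively. So it suffices to find the probability $P_k$ that the nearest adapted vertex is $M_k=\Z_p\oplus p^{-k}\Z_p$. For $k\ge1$, by connectedness, this happens exactly when $M_k$ is adapted and $M_{k-1}$ is not.

If $Q$ is integral and $M_k$ is adapted, then $Q^{-1}(M_k)=\gamma^{-1}\Lambda$ for an integral matrix $\gamma$, unique up to left multiplication by ${\rm GL}_n(\Z_p)$. Equivalently,
\[
Q=(Q_1',\,p^{-k}Q_2')\circ\gamma\quad\text{with $Q'\in U$ and $Q_2'(\gamma\Lambda)\subset p^k\Z_p$.}
\]
Moreover $M_{k-1}$ is not adapted to $Q$ if and only if $Q'\in U'$. The map $Q'\mapsto Q$ multiplies measures by $p^{Nk}|\det\gamma|_p^{2n+2}$. Hence, for $k\ge1$,
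\[
P_k=p^{Nk}\sum_\gamma|\det\gamma|_p^{2n+2}\;\mu\{Q'\in U':Q'_2(\gamma\Lambda)\subset p^k\Z_p\}.
\]
The summand depends only on the double coset of $\gamma$. By transposition, each double coset contains equally many left and right cosets. We may therefore sum over the lattices $L=\gamma\Lambda$ instead, which gives $p^kP_k=\zeta\int_{U'}Z_k(Q_2)\,d\mu$. In the same way $P_0=\zeta\mu(U)$. Summing over $k$ proves the lemma.
\end{proof}

For $Q\in U$, the lattice $\Z_p\oplus p\Z_p$ is adapted if and only if neither $\bar F_2+\bar C_2$ nor $\bar G_2+\bar C_2$ has a nonsingular zero. So in Case~I we have $Q\in U'$ exactly when $\bar F_2$ or $\bar G_2$ has a nonsingular zero. In Case~II we have $Q\in U'$ exactly when $\bar C_2\ne0$ in the standard coordinates on $\F_p^2$.

\subsection{Counting forms over $\F_p$}

Every quadratic form over $\F_p$ is an orthogonal sum of $h$ copies of the hyperbolic plane $H$, an anisotropic form of dimension $e\le2$, and a radical of dimension $r$. We call $\tau=[h,e,r]$ its {\it type}, and put $|\tau|=2h+e+r$. The type of a random form is recorded as a formal linear combination of types, with probabilities as coefficients. All functions of types are extended linearly. We write $H^c\perp[h,e,r]\perp0^j=[h+c,e,r+j]$.

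\begin{lemma}\label{extend}
Let $f$ have type $\tau=[h,e,r]$. A random extension of $f$ to one more variable has type
\[
E\tau=(1-t^r)[h+1,e,r-1]+t^{r+1}[h,e,r+1]+t^ru\cdot
\begin{cases}
[h,1,r]&\text{if }e=0,\\
\frac12[h+1,0,r]+\frac12[h,2,r]&\text{if }e=1,\\
[h+1,1,r]&\text{if }e=2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Write the extension as $f(x)+x_0\ell(x)+cx_0^2$. With probability $1-t^r$ the linear form $\ell$ is nonzero on the radical, and then the new basis vector and a radical vector span a hyperbolic plane. Otherwise we split off $H^h$ and the radical, and may assume that $h=r=0$. If $e=0$ or $2$, then the polar form of $f$ is nondegenerate, so the extension is $f\perp c'x_0^2$ with $c'$ uniform. If $e=1$, then we have a quadratic with given nonzero leading coefficient. It has two roots, no root, or a double root with probabilities $u/2$, $u/2$ and $t$.
\end{proof}

In particular, the probability $\pi(\tau)$ that a random form in $|\tau|$ variables has type $\tau$ is the coefficient of $\tau$ in $E^{|\tau|}[0,0,0]$. A random form in $d$ variables is anisotropic with probability $a_d$, where $a_0=1$, $a_1=u$, $a_2=u^2/2$, and $a_d=0$ for $d\ge3$.

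For a fixed form $f$ of type $\tau$, let $\alpha(\tau)$ be the probability that a random second form makes an anisotropic pair with $f$.

\begin{lemma}\label{alpha}
We have $\alpha[0,e,r]=a_r$ and
\begin{align*}
\alpha[1,0,0]&=u^2,&\alpha[1,1,1]&=\tfrac14t^2u^3,\\
\alpha[1,0,1]&=\tfrac14u^3,&\alpha[2,0,0]&=\tfrac14t^2u^3(1-t-t^2),\\
\alpha[1,1,0]&=\tfrac18u^2(3+t+2t^2),&\alpha[1,2,0]&=\tfrac14t^2u^2(1+3t^2+2t^3).
\end{align*}
For all other types $\alpha(\tau)=0$.
\end{lemma}

\begin{proof}
If $h=0$, then the zero set of $f$ is its radical. For $[1,0,0]$ the quadric $f=0$ consists of two points. For $[1,0,1]$ it consists of two lines. The second form must then be nonzero at their intersection and irreducible on each line, which has probability $u(u/2)^2$. For $[1,1,0]$ the quadric is a smooth conic, on which the second form restricts to a uniformly random binary quartic. There are $\frac18p(p-1)^2(3p^2+p+2)$ such quartics without a root, namely the irreducible ones and the products of two irreducible quadratics. Chevalley's theorem gives $\alpha(\tau)=0$ for $\tau=[1,0,2]$ and for $|\tau|\ge5$.

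In the three remaining cases $f=0$ is a quadric surface $X$: a cone, a split quadric, or a nonsplit quadric. The second form has $p^9$ possible restrictions to $X$. Suppose that it cuts out a curve $\Gamma$ with no $\F_p$-point. Each geometric component of $\Gamma$ has geometric genus at most one, so none is fixed by Frobenius. As $\Gamma$ has degree $4$, the Frobenius orbits of components have even length. Taking alternate members of each orbit, we write $\Gamma=\Delta+\Delta'$, where $\Delta$ and $\Delta'$ are conjugate divisors of degree $2$ over $\F_{p^2}$.

On the cone, $\Gamma$ avoids the vertex and so contains no line; hence $\Delta$ is a smooth conic. On the split quadric, $\Delta$ has bidegree $(1,1)$ and so is a plane section. On the nonsplit quadric, every line defined over $\F_{p^2}$ has a rational point; hence either $\Delta$ is a smooth conic or $\Gamma$ is a Frobenius orbit of four lines. In every case $\Gamma$ is cut out over $\overline\F_p$ by two planes.

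Apart from the orbits of four lines, the pointless curves are therefore those cut out by a form of type $[0,2,2]$ whose radical is a line in $\P^3$ containing no rational point of $X$. The number of such lines is $\frac12p^3(p-1)$, $\frac12p^2(p-1)^2$ or $\frac12p^2(p^2+1)$ in the three cases. Each is the radical of $\frac12p(p-1)^2$ such forms. Distinct forms have distinct restrictions, except that on the split quadric each of the $\frac14p^2(p-1)^3$ products of irreducible forms of bidegrees $(2,0)$ and $(0,2)$ arises twice. On the nonsplit quadric there are also $\frac12(p^4-p^2)$ orbits of four lines. Each is pointless and accounts for $p-1$ restrictions. Dividing the totals by $p^9$ gives the stated values.
\end{proof}

Put $\omega(\tau)=\pi(\tau)\alpha(\tau)/(t)_{|\tau|}$. With $v=1+t$, its nonzero values are as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c||c|c||c|c}
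\tau&\omega(\tau)&\tau&\omega(\tau)&\tau&\omega(\tau)\\ \hline
{[0,0,0]}&1&[0,1,1]&t&[0,1,2]&\frac{t^3}{2v}\\
{[0,1,0]}&1&[0,0,2]&\frac{t^3}{2v}&[2,0,0]&\frac{t^2u(1-t-t^2)}{8v^2}\\
{[0,0,1]}&t&[1,1,0]&\frac{u(3+t+2t^2)}{8v}&[1,2,0]&\frac{t^2u(1+3t^2+2t^3)}{8v(1+t^2)}\\
{[1,0,0]}&\frac u2&[1,0,1]&\frac{tu}8&[1,1,1]&\frac{t^3u}{4v}\\
{[0,2,0]}&\frac1{2v}&[0,2,1]&\frac t{2v}&[0,2,2]&\frac{t^3}{4v^2}
\end{array}
\]

We also need inclusion--exclusion over totally singular subspaces, that is, subspaces on which the form vanishes. For $0\le m\le h$ and $e\ge0$, set
\[
c(m,e)=(-1)^mp^{m(m+e-1)},\qquad
\kappa(h,e,m)=c(m,e)\binom hm_{\!p}\,\prod_{i=m+1}^h(p^{i+e-1}+1).
\]
For $e\le2$, the factor multiplying $c(m,e)$ is the classical number of totally singular subspaces of dimension $h-m$ for a form of type $[h,e,0]$.

\begin{lemma}\label{kappa}
For all $h,e,j\ge0$ we have
\[
\sum_{m=0}^h\kappa(h,e,m)\prod_{i=0}^{j-1}(t^m-t^i)=p^{j(e-1)}\prod_{i=0}^{j-1}(p^{h-i}-1).
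\]
\end{lemma}

\begin{proof}
Let $K(h,e)$ be the sum for $j=0$. The rule $\binom hm_p=\binom{h-1}m_p+p^{h-m}\binom{h-1}{m-1}_p$ gives
\[
K(h,e)=(1+p^{h+e-1})K(h-1,e)-p^{h+e-1}K(h-1,e+1),
\]
so $K(h,e)=1$ by induction. For general $j$ the terms with $m<j$ vanish, and both sides vanish if $j>h$. For $j\le m\le h$, the $m$th term is $\kappa(h-j,e+j,m-j)$ times the right hand side. The lemma follows from $K(h-j,e+j)=1$.
\end{proof}

\subsection{A recursion for the zeta function}

Let $f(x)$ and $g(y)$ be forms over $\F_p$, of types $\tau=[h,e,r]$ and $\tau'=[h',e',r']$, with $|\tau|+|\tau'|=n$. Let $\cS(f,g)$ be the set of integral forms $S(x,y)$ with
\[
S(x,y)\equiv f(x)\pmod p,\qquad S(0,y)\equiv p\,g(y)\pmod{p^2}.
\]
We define $\theta(\tau,\tau')$ to be $z^{|\tau'|}$ times the mean of $Z$ on $\cS(f,g)$. We compute it by rescaling variables and dividing by $p$, the device used in \cite{BCFJK} and extended to forms of arbitrary Witt index by Drakengren and Fisher \cite{DF}.

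\begin{lemma}\label{recursion}
For $h+h'\ge1$, the quantities $\theta(\tau,\tau')$ are finite and depend only on the types. They are the unique solution of the finite linear system
\begin{equation}\label{rec}
\theta([h,e,r],\tau')=z^{|\tau'|}+t^{N-1}z^{-r}\sum_{m=0}^h\kappa(h,e,m)\;\theta\bigl(H^{h-m}\perp E^r\tau',\,[m,e,0]\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ run over the totally singular subspaces for $f$ that contain the radical, and write $\dim I=r+h-m$. For any subspace $J$, the sum of $c(m,e)$ over those $I$ that contain $J$ is $1$ if $J$ is totally singular, and is empty otherwise. This is the case $j=0$ of Lemma~\ref{kappa}, applied to the form induced on $J^\perp/J$.

Let $\Lambda_I\subset\Lambda$ be the lattice $\{\bar x\in I\}$, which has index $p^{h+m+e}$. For $S\in\cS(f,g)$, let $S_I$ be the integral form $p^{-1}S|_{\Lambda_I}$. Taking $J$ to be the image of a sublattice $L$, we obtain
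\begin{equation}\label{step}
Z_{k+1}(S)=p^{N+1}\sum_Ic(m,e)\,z^{2(h+m+e)}Z_k(S_I).
\end{equation}
Since $z^n=t^{2N}$ and $n=2h+e+r+|\tau'|$, we have
\begin{equation}\label{powers}
z^{|\tau'|}\,p^{N+1}z^{2(h+m+e)}=t^{N-1}z^{-r}\,z^{2m+e}.
\end{equation}

Next we find the distribution of $S_I$ for fixed $I$. Choose coordinates $(a,b,c,w)$ in which $f=a\cdot b+f_0(c)$ and $I=\{b=c=0\}$. Here $a$ and $b$ have $h-m$ entries each, $f_0$ has type $[m,e,0]$, and $w$ consists of $y$ and the $r$ coordinates of the radical. Then $S_I=p^{-1}S(a,pb,pc,w)$. Its coefficients are independent and uniform subject to the following conditions:
\begin{itemize}
\item the part in $a$ and $w$ alone is arbitrary, except that its restriction to $y$ reduces to $g$;
\item the terms in $ab$ are congruent to $a\cdot b$ modulo $p$, and those in $ac$, $bw$ and $cw$ are divisible by $p$;
\item the part in $b$ and $c$ alone is congruent to $pf_0(c)$ modulo $p^2$.
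\end{itemize}
For integral matrices $\beta$ and $\gamma$, the substitution $a\mapsto a+p(\beta b+\gamma c)$ preserves both $Z_k$ and the measure. It carries this set of forms onto its translate by $p\,b\cdot(\beta b+\gamma c)$. Averaging over $\beta$ and $\gamma$, we may therefore take the coefficients of the terms in $bb$ and $bc$ to be uniform in $p\Z_p$.

Now $S_I$, given its reduction $f^*(a,b,w)$, is uniform in $\cS(f^*,f_0)$. The $b$-subspace is totally singular for $f^*$, with orthogonal complement $\{a=0\}$. So $f^*$ is the orthogonal sum of $H^{h-m}$ and $f^*(0,0,w)$. The latter is a random extension of $g$ by $r$ variables, and has type $E^r\tau'$.

Define $\theta_k$ in the same way as $\theta$, with $Z_k$ in place of $Z$. Then $\theta_0=z^{|\tau'|}$. By (\ref{step}), (\ref{powers}) and induction, $\theta_k$ depends only on the types and $\theta_{k+1}=T\theta_k$, where $T$ is the linear operator on the right of (\ref{rec}). This operator never decreases $h+h'$. It remains to show that, on pairs of types with $h+h'\ge1$, its spectral radius is less than $1$.

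Only pairs with $r'=0$ occur on the right of (\ref{rec}), and on these $T$ never increases $r$. So $T$ is block triangular. The only type in $E^r[h',e',0]$ with radical of dimension $r$ is $[h',e',r]$, and its coefficient is $t^{r(r+1)/2}$. Hence a diagonal block preserves $s=h+h'$, exchanges $e$ and $e'$, and acts on functions of $h'\in\{0,\dots,s\}$ by
\[
\varphi\longmapsto\Bigl(h'\mapsto t^{\nu(\nu+1)/2-1}\sum_m\kappa(s-h',e,m)\varphi(m)\Bigr),\qquad \nu=n-r=2s+e+e'.
\]
By Lemma~\ref{kappa}, the sum takes a polynomial of degree $j$ in $t^m$ to a polynomial of degree $j$ in $t^{h'}$, and multiplies the leading coefficient by $p^{j(s+e)-j(j+1)/2}$. So the nonzero eigenvalues of $T^2$ are the numbers
\[
t^{\nu(\nu+1)-2-j(\nu-j-1)},\qquad 0\le j\le s.
\]
As $\nu\ge2$, all these exponents are positive. Thus $\theta=\sum_kT^k\theta_0$ converges and is the unique solution of (\ref{rec}).
\end{proof}

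\subsection{Conclusion}

Put $w_e=a_et^{e(e+1)/2}/(t)_e$, so that $w_0=1$, $w_1=t$ and $w_2=t^3/(2+2t)$. For $1\le c\le i,j\le2$, let $\lambda_{ijc}$ be $(p+1)a_ia_j/((t)_i(t)_j)$ times the number of $i\times j$ matrices of rank $c$ over $\F_p$. Explicitly,
\[
\lambda_{111}=p^2-1,\quad\lambda_{121}=\lambda_{211}=\tfrac12p(p^2-1),\quad\lambda_{221}=\tfrac14p^2(p^2-1),\quad\lambda_{222}=\tfrac14p^3(p-1)^2.
\]

\begin{proposition}\label{formula}
Let $\theta$ be the solution of $(\ref{rec})$. For every $n\ge1$ and every prime $p$,
\[
1-\rho_n(p)=(\Sigma_{\rm I}+\Sigma_{\rm II})\prod_{i=1}^n\frac{1-t^i}{1-t^{n+2+i}},
\]
where
\begin{align*}
\Sigma_{\rm I}&=\sum_{|\tau|+|\tau'|=n}\omega(\tau)\omega(\tau')z^{|\tau'|}+(1+t)\sum_{\substack{|\tau|+|\tau'|=n\\ h+h'\ge1}}\omega(\tau)\omega(\tau')\bigl(\theta(\tau,\tau')-z^{|\tau'|}\bigr),\\
\Sigma_{\rm II}&=\sum_{\substack{1\le c\le i,j\le2,\ \ 0\le e,e'\le2\\ i+j+e+e'=n}}\lambda_{ijc}\,w_ew_{e'}z^j\;\theta\bigl(H^c\perp E^{i-c}[0,e,0]\perp0^{j-c},\,[0,e',0]\bigr).
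\end{align*}
\end{proposition}

\begin{proof}
We show that the two cases of Lemma~\ref{normal} contribute $(t)_n\Sigma_{\rm I}$ and $(t)_n\Sigma_{\rm II}$ to the bracket in Lemma~\ref{unfold}. For given $n_0$ and $n_1$ there are $p^{n_0n_1}(t)_n/((t)_{n_0}(t)_{n_1})$ choices of $\Lambda_1$. For each, $Q$ has the shape $F+C+pG$ with probability $t^{n_1(n_1+1)}$, and $\bar C$ takes any prescribed value with probability $t^{2n_0n_1}$. The product of these three numbers is
\begin{equation}\label{common}
\frac{(t)_n}{(t)_{n_0}(t)_{n_1}}\,z^{n_1}.
\end{equation}

In Case I, the probability that $\bar F$ is anisotropic with $\bar F_2$ of type $\tau$ is $\pi(\tau)\alpha(\tau)$, and similarly for $\bar G$ and $\tau'$. So the pairs with these types have measure $(t)_n\omega(\tau)\omega(\tau')z^{|\tau'|}$. They lie in $U'$ exactly when $h+h'\ge1$. Given $\bar F$ and $\bar G$, the form $Q_2$ is uniform in $\cS(\bar F_2,\bar G_2)$. This gives $(t)_n\Sigma_{\rm I}$.

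In Case II, the values of $\bar C$ span one of $p+1$ lines, all equally likely. The pairs in $U'$ correspond to the $p$ lines with $\bar C_2\ne0$. These lines are permuted transitively by adding multiples of $Q_2$ to $Q_1$, which leaves $Q_2$ unchanged. So if $U_0$ is the part of Case II with $\bar C_1=0$, the contribution is
\[
(p+1)\mu(U_0)+(1+t)p\int_{U_0}(Z(Q_2)-1)\,d\mu=(p+1)\int_{U_0}Z(Q_2)\,d\mu.
\]
Let $\bar F_1$ and $\bar G_1$ have types $[0,i,e]$ and $[0,j,e']$, so that $e=\dim R$ and $e'=\dim R'$. Counting the choices of $R$ gives $\pi[0,i,e]=(t)_{n_0}a_it^{e(e+1)/2}/((t)_i(t)_e)$, and $\bar F_2|_R$ is anisotropic with probability $a_e$. The same holds for $\bar G$. Finally, $\bar C_2$ is given by an arbitrary nonzero $i\times j$ matrix. By (\ref{common}), the pairs in $U_0$ for which this matrix has rank $c$ have measure $(t)_n\lambda_{ijc}w_ew_{e'}z^{j+e'}/(p+1)$.

Let $f$ be the form $\bar F_2+\bar C_2$ on $\F_p^{n_0}\oplus(\F_p^{n_1}/R')$, and let $g=\bar G_2|_{R'}$. Given these, $Q_2$ is uniform in $\cS(f,g)$. Now $f$ is the orthogonal sum of $H^c$, the zero form in $j-c$ variables, and the restriction of $\bar F_2$ to the left kernel of $\bar C_2$. This restriction is a random extension of $\bar F_2|_R$ by $i-c$ variables. The factor $z^{e'}$ is absorbed in $\theta$, and we obtain $(t)_n\Sigma_{\rm II}$.
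\end{proof}

All coefficients in (\ref{rec}) and in Proposition~\ref{formula} are fixed rational functions of $p$. By Lemma~\ref{recursion}, the determinant of the system vanishes at no prime. This proves the first two assertions of Theorem~\ref{local}. The remaining ones come from solving (\ref{rec}) in order of increasing $r$ and substituting.

For example, let $n=2$. The unknowns $\theta_1=\theta([1,0,0],[0,0,0])$ and $\theta_2=\theta([0,0,0],[1,0,0])$ satisfy $\theta_1=1+t^2(2\theta_1-\theta_2)$ and $\theta_2=t^6+t^2\theta_1$. Hence $\theta_1=(1-t^8)/(1-t^2)^2$, and
\[
\Sigma_{\rm I}=(1+\tfrac12t^2)(1+t^6)+t^3(1+t)^2+\tfrac12(1-t^2)\bigl((1+t^2)\theta_1-1\bigr),\qquad\Sigma_{\rm II}=t(1-t^2)\theta_1.
\]
The sum is $(1-t^5)(1-t^6)/(t)_2$. So $\rho_2(p)=0$, as it must be. For $n=3$ and $n=4$ the same elimination gives
\[
\Sigma_{\rm I}+\Sigma_{\rm II}=\frac{(1-t^7)(1-t^8)\,t^{14}g_3(1/t)}{8(1-t^5)(1-t^9)}\qquad\text{and}\qquad
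\Sigma_{\rm I}+\Sigma_{\rm II}=\frac{(1-t^{10})\,t^{30}g_4(1/t)}{8(1-t^{16})}
\]
respectively. For $n\ge9$ both sums vanish. This completes the proof of Theorem~\ref{local}.

As an aid to checking, here are the fifteen unknowns with $r'=0$ for $n=4$ and $p=2$. We write $her|h'e'$ for $\theta([h,e,r],[h',e',0])$.
\[
\begin{array}{cc|cc|cc}
200|00&1.011786&100|02&0.004881&011|10&0.006870\\
100|10&0.004919&000|12&0.001954&101|01&0.157170\\
000|20&0.001977&110|01&0.031434&001|11&0.063144\\
120|00&1.000032&010|11&0.000092&102|00&7.265191\\
020|10&0.000986&111|00&1.013729&002|10&3.586419
\end{array}
\]
For $p=2$ the proposition gives the following values, to six decimal places.
\[
\begin{array}{c|ccc}
n&\Sigma_{\rm I}&\Sigma_{\rm II}&1-\rho_n(2)\\ \hline
3&0.822522&0.470867&0.436228\\
4&0.146348&0.072237&0.068235\\
5&0.005938&0.002918&0.002659
\end{array}
\]
Table~\ref{asymp} is obtained by expanding in powers of $t$. The leading term comes from $\tau=[0,0,2]$ in $\Sigma_{\rm I}$ when $n=5$ or $6$, from $\tau=[1,0,1]$ in $\Sigma_{\rm I}$ when $n=7$, and from $c=2$ in $\Sigma_{\rm II}$ when $n=8$.

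\section{The density of isotropic pairs over $\R$: Proof of Theorem~\ref{real}}\label{sec:real}

For $n\ge3$, a real pair is anisotropic if and only if its pencil contains a positive definite form \cite{Cal}. Let $M_1$ and $M_2$ be independent GOE matrices, and let $\lambda(\phi)$ be the least eigenvalue of $M(\phi)=M_1\cos\phi+M_2\sin\phi$. The set where $\lambda>0$ is either empty or an arc. Almost surely $\det M(\phi)$ has only simple zeros, so $\lambda$ has two zeros if the pair is anisotropic and none otherwise. Thus $1-\rho_n(\infty)$ is half the expected number of zeros of $\lambda$.

For each $\phi$, the matrices $M(\phi)$ and $M'(\phi)$ are independent GOE matrices. If $x$ is a unit eigenvector for $\lambda(\phi)$, then $\lambda'(\phi)=x^{\sf T}M'(\phi)x$. This is a centred Gaussian of variance $2$, independent of $M(\phi)$, and its mean absolute value is $2/\sqrt\pi$.

Let $\psi$ be the density of the least eigenvalue. By the area formula, the expected number of solutions of $\lambda(\phi)=s$ is $2\pi\cdot(2/\sqrt\pi)\,\psi(s)$ for almost all $s$. The number of solutions is almost surely at most $2n$ and constant for $s$ near $0$, and $\psi$ is continuous. So the identity also holds at $s=0$, and
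\[
1-\rho_n(\infty)=2\sqrt\pi\,\psi(0).
\]

The ordered eigenvalues of a GOE matrix have joint density (see \cite[\S2.5]{AGZ})
\[
\frac1{C_n}\prod_{i<j}(\lambda_j-\lambda_i)\prod_ie^{-\lambda_i^2/4},\qquad C_n=2^{n(n+3)/4}\prod_{m=1}^n\Gamma(m/2).
\]
Setting $\lambda_1=0$ gives
\[
\psi(0)=\frac1{C_n}\int_{0<\lambda_2<\dots<\lambda_n}\det\bigl(\lambda_j^{i-1}\bigr)_{2\le i,j\le n}\,\prod_{j=2}^ne^{-\lambda_j^2/4}\,d\lambda_j.
\]
By de Bruijn's identity \cite[\S4]{dB}, applied as in \cite[\S4]{BCFJK}, the integral equals ${\rm Pf}(A)$. This proves Theorem~\ref{real}.

Integration by parts gives $a_{24}=8$, $a_{35}=32$ and
\[
(a_{23},\,a_{25},\,a_{34},\,a_{45})=\sqrt\pi\,\bigl(4-2\sqrt2,\ 24-6\sqrt2,\ 14\sqrt2-16,\ 96-54\sqrt2\bigr).
\]
Hence ${\rm Pf}(A)=(12\sqrt2-16)\sqrt\pi$ for $n=4$ and ${\rm Pf}(A)=(48+24\sqrt2)\pi-256$ for $n=5$. These are the values used in (\ref{headline}) and Table~\ref{numbers}.

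\end{document}
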